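\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathscr{B}}
\DeclareMathOperator{\DPPP}{DPPP}

\begin{document}

\title[Two-type BBM over the whole phase diagram]{The maximum of two-type branching Brownian motion, uniformly over the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
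We consider a two-type reducible branching Brownian motion whose parameters $(\beta,\sigma^2)$ depend on the time horizon. Ma and Ren described its extremes when the parameters tend to the boundary of the anomalous spreading region at an exact power rate, and along three particular curves when the limit is the triple point $(1,1)$.

We allow every limit point, direction and rate. One explicit formula gives the maximum up to a tight error, uniformly on compact sets of parameters, and we identify all limits of the extremal process. The boundary between the two normal spreading regions has intermediate phases of its own: when $\beta\le 2/3$ the centering acquires an additional term, and a $\beta$-stable random variable enters the limit.
\end{abstract}

\maketitle

\section{Introduction and main results}

Branching Brownian motion (BBM) is the basic model of a population that grows and diffuses in space. Its maximum was determined in \cite{Bramson78,Bramson83,LS87} and its extremal process in \cite{ABBS13,ABK13}.

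When a first type of particle produces a second type, but not conversely, the population may spread faster than either type would alone. This \emph{anomalous spreading} was found by Biggins \cite{Biggins12}. For two-type BBM it occurs in a region $\CC_{III}$ of the parameter space, which borders two regions $\CC_I,\CC_{II}$ of normal spreading. The extremal process was obtained by Belloum and Mallein \cite{BM21} inside the three regions, by Belloum \cite{Belloum22} at the triple point, and by Ma and Ren \cite{MR23} on the three boundary curves. The logarithmic correction of the maximum jumps across each curve.

Such a jump can be resolved by letting the parameters depend on the time horizon $t$, as was done for single-type models in \cite{KS15,BH20,ABGH24}. Ma and Ren \cite{MR24} did this for two-type BBM, and theirs is the work closest to the present one. They treat parameters that violate the equation of one of the two curves bounding $\CC_{III}$ by exactly $\pm t^{-h}$, and three special approaches to the triple point.

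In this paper the parameters converge in an arbitrary manner to an arbitrary point. This covers arbitrarily slow rates, the full two-dimensional critical window at the triple point, and the boundary between $\CC_I$ and $\CC_{II}$, which is not considered in \cite{MR24}. On that boundary we find a transition at $\beta=2/3$ which does not appear for fixed parameters.

\subsection{Branching Brownian motions}
Let $(\mathsf X_u(t),u\in\mathsf N_t)$ be a standard BBM, with unit variance and binary branching at rate one. Let $\mathsf M_t$ be its maximum, and put
\[
\sm(t)=\sqrt2t-\tfrac{3}{2\sqrt2}\log(t+1),\qquad p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}.
\]
The additive martingale $\sum_u e^{\rho\mathsf X_u(t)-(1+\rho^2/2)t}$ has a limit $\mathsf W(\rho)$, which is positive for $0\le\rho<\sqrt2$ and zero for $\rho=\sqrt2$. The derivative martingale $\sum_u(\sqrt2t-\mathsf X_u(t))e^{\sqrt2\mathsf X_u(t)-2t}$ has a positive limit $\mathsf Z$, of infinite mean. Also $\sqrt2t-\mathsf M_t\to\infty$ almost surely.

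We write $\DPPP(\mu,\mathfrak D)$ for the Poisson process with (random) intensity $\mu$ in which each atom $x$ is replaced by an independent sample of $\mathfrak D$ shifted by $x$. The symbol $\Rightarrow$ denotes convergence in law of point processes for the vague topology, jointly with their maxima. By \cite{ABBS13,ABK13},
\begin{equation}\label{eq:bbm}
\sum_{u\in\mathsf N_t}\delta_{\mathsf X_u(t)-\sm(t)}\Rightarrow\DPPP\big(C_\star\mathsf Z\sqrt2e^{-\sqrt2x}\dif x,\mathfrak D^{\sqrt2}\big).
\end{equation}
For $\rho\ge\sqrt2$, $\mathfrak D^\rho$ is the limit law of $\sum_u\delta_{\mathsf X_u(t)-\mathsf M_t}$ given $\mathsf M_t\ge\rho t$; see \cite{BH14,BBCM22}. We set $c(\sqrt2)=\sqrt{2\pi}\,C_\star$. For $\rho>\sqrt2$, we define $c(\rho)>0$ by the estimate $\mathsf P(\mathsf M_t\ge\rho t)\sim c(\rho)(\rho-\sqrt2)e^tp_t(\rho t)$ of \cite{CR88}.

\subsection{Two-type reducible branching Brownian motions}
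Particles of type $1$ diffuse with variance $\sigma^2$, split in two at rate $\beta$, and give birth to particles of type $2$ at rate $1$. We call such a birth a \emph{mutation}. Each mutation starts an independent standard BBM of type $2$ particles. The process starts from one type $1$ particle at the origin. Let $N_t$ be the set of particles at time $t$, $N_t^1$ the subset of those of type $1$, $X_u(t)$ their positions, and $M_t=\max_{u\in N_t}X_u(t)$. Put
\begin{gather*}
v=\sqrt{2\beta\sigma^2},\qquad\theta=\sqrt{2\beta/\sigma^2},\qquad\sm_1(t)=vt-\tfrac3{2\theta}\log(t+1),\\
\lambda=\sqrt{\frac{2(\beta-1)}{1-\sigma^2}},\qquad v^*=\frac{\beta-\sigma^2}{\sqrt{2(\beta-1)(1-\sigma^2)}}\qquad(\text{when }\sigma^2<1<\beta).
\end{gather*}
We describe the phase diagram in the following coordinates:
\[
\Delta=v-\sqrt2,\quad\eps=\theta-\sqrt2,\quad\kappa_1=2\theta\Delta,\quad\kappa_2=-\frac{2\sqrt2\Delta}{\sigma^2},\quad k=\sqrt{\kappa_1\vee\kappa_2},\quad q=k-\eps .
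\]
Since $\kappa_1-\eps^2=2\beta(2-\beta^{-1}-\sigma^{-2})$ and $\kappa_2-\eps^2=2\sigma^{-2}(2-\beta-\sigma^2)$, the regions and boundaries of \cite{BM21,MR23} are
\begin{align*}
\CC_I&=\{q>0,\Delta>0\},&\CC_{II}&=\{q>0,\Delta<0\},&\CC_{III}&=\{q<0\},\\
\BB_{I,III}&=\{q=0,\Delta>0\},&\BB_{II,III}&=\{q=0,\Delta<0\},&\BB_{I,II}&=\{q>0,\Delta=0\}.
\end{align*}
The triple point $(1,1)$ is $q=\Delta=0$, and we set $\lambda=\sqrt2$ there. We have $\sqrt2<\lambda<\theta$ in $\CC_{III}$, $\lambda=\theta$ on $\BB_{I,III}$, and $\lambda=\sqrt2$ on $\BB_{II,III}$. On $\BB_{I,II}$ we have $\beta\sigma^2=1$, $\beta<1$ and $\theta=\sqrt2\beta$.

For all parameters, we build the type $1$ particles from the same standard BBM by $X_u(s)=\frac{\sqrt2}\theta\mathsf X_u(\beta s)$. Their martingale limits are then $Z=\frac{\sqrt2}\theta\mathsf Z$ and $W(\rho)=\mathsf W(\sqrt2\rho/\theta)$. For $q\le0$ let
\[
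Y=W(\lambda)/(\theta-\lambda)\ \text{ if }\lambda<\theta,\qquad Y=2Z\ \text{ if }\lambda=\theta .
\]
Finally let $\bar Z=\sum_ie^{\sqrt2x_i-2s_i}\mathsf Z_i$. Here $(s_i,x_i)$ are the times and places of the mutations, and $\mathsf Z_i$ are the derivative martingale limits of their progenies. This sum is finite on $\CC_{II}\cup\BB_{I,II}$ \cite{BM21,MR23}.

\subsection{Main results}
Define
\[
Q=|q|+t^{-1/2},\qquad\nu=\frac{3\theta}{2\sqrt2},\qquad g(r)=(r+1)^{-\nu}e^{-\theta|\Delta|r},\qquad G=\int_0^tg(r)\dif r .
\]

\begin{theorem}\label{thm:tight}
Let
\[
m^\circ(t)=\begin{cases}v^*t+\frac1\lambda\log Q&\text{if }q<0,\\[3pt]
\max\big\{\sm_1(t)+\frac1\theta\log(G/Q^2),\ \sm(t)+\frac1{\sqrt2}\log(1/Q^2)\big\}&\text{if }q\ge0.\end{cases}
\]
For every compact set $\mathscr K\subset(0,\infty)^2$, the laws of $M_t-m^\circ(t)$, for $t\ge1$ and $(\beta,\sigma^2)\in\mathscr K$, form a tight family.
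\end{theorem}

From now on $t\to\infty$, possibly along a sequence, and
\[
(\beta,\sigma^2)=(\beta_t,\sigma_t^2)\longrightarrow(\beta_\infty,\sigma_\infty^2)\in(0,\infty)^2 .
\]
We omit the index $t$, and the index $\infty$ denotes values at the limit point. The random variables $Y,Z,\bar Z$ are always those of the limit point. For a centering $m=m(t)$, put $\mathcal E_t=\sum_{u\in N_t}\delta_{X_u(t)-m}$.

Suppose first that $q_\infty\le0$. We distinguish three regimes and define a function $J_t$ in each. Let $H(x)=\int(x+\xi)_+p_1(\xi)\dif\xi$.
\begin{itemize}
\item[(A)] \emph{The anomalous region and its two edges}: $\limsup q\sqrt t<\infty$ and $\eps\sqrt t\to\infty$. Put
\[
J_t(m)=\frac{H\big(\sigma(\theta-\lambda)\sqrt t\big)\,H\big((\lambda-\sqrt2)\sqrt t\big)}{\sigma(1-\sigma^2)\lambda\,t}\,e^{-\lambda(m-v^*t)} .
\]
\item[(T)] \emph{The window at the triple point}: $\eps\sqrt t$ and $\Delta t$ are bounded. Put
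\begin{gather*}
J_t(m)=t^{-1/2}\,\Xi(\eps\sqrt t,\Delta t)\,e^{-\sqrt2(m-\sqrt2t)},\\
\Xi(A,B)=\frac1{2\pi}\int_0^1\!\!\int_0^\infty\omega^2e^{\sqrt2B\tau+A\omega\sqrt{\tau(1-\tau)}-\omega^2/2}\dif\omega\dif\tau .
\end{gather*}
\item[(N)] \emph{The normal side}: $q\to0$ and $q\sqrt t\to\infty$. Put
\[
J_t(m)=\frac{\theta+\sqrt2}{2\sqrt{2\pi}\,\sigma^2q^2}\bigg(\frac{e^{-\theta(m-\sm_1(t))}}{\sigma\theta}+\frac{e^{-\sqrt2(m-\sm(t))}}{\sqrt2}\bigg).
\]
\end{itemize}
Every sequence has a subsequence in one of these regimes. Indeed, if $q\sqrt t\le C$, then $0\le k\sqrt t\le\eps\sqrt t+C$, and $k^2$ is comparable to $|\Delta|$.

\begin{theorem}\label{thm:anom}
Let $q_\infty\le0$. In each of the regimes {\rm(A), (T), (N)}, let $m$ be the solution of $J_t(m)=1$. Then
\[
\mathcal E_t\Rightarrow\DPPP\big(c(\lambda_\infty)\,Y\,\lambda_\infty e^{-\lambda_\infty x}\dif x,\ \mathfrak D^{\lambda_\infty}\big).
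\]
\end{theorem}

\begin{remark}
The approaches to $\BB_{I,III}$ and $\BB_{II,III}$ in \cite[Theorems 1.1 and 1.3]{MR24} have $|q|\asymp t^{-h}$, and the three approaches to $(1,1)$ in that paper have $|q|\asymp t^{-h/2}$. Inserting these values in $m^\circ$ gives the logarithmic corrections found there. In particular, their two thresholds $h=1/2$ and $h=1$ are both the threshold $|q|\asymp t^{-1/2}$.
\end{remark}

Now suppose that $q_\infty>0$. Let $m=\max\{\sm_1(t)+\frac1\theta\log G,\ \sm(t)\}$, and assume that
\begin{equation}\label{eq:c12}
Ge^{-\theta(m-\sm_1(t))}\to c_1,\qquad e^{-\sqrt2(m-\sm(t))}\to c_2 .
\end{equation}
This is automatic in $\CC_I$, where $(c_1,c_2)=(1,0)$, and in $\CC_{II}$, where $(c_1,c_2)=(0,1)$. On $\BB_{I,II}$ it holds along subsequences. Terms with $c_i=0$ are to be omitted below.

\begin{theorem}\label{thm:normal}
Let $q_\infty>0$ and assume \eqref{eq:c12}.
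\begin{enumerate}[(i)]
\item Suppose that the limit point is in $\CC_I\cup\CC_{II}$, or in $\BB_{I,II}$ with $\beta_\infty>2/3$. Then
\[
\mathcal E_t\Rightarrow\DPPP\big(c_1CZe^{-\theta_\infty x}\dif x,\mathfrak D_{(I)}\big)+\DPPP\big(c_2C_\star\bar Z\sqrt2e^{-\sqrt2x}\dif x,\mathfrak D^{\sqrt2}\big).
\]
The two processes are independent given $(Z,\bar Z)$. The constant $C>0$ and the law $\mathfrak D_{(I)}$ depend only on the limit point.
\item Suppose that the limit point is in $\BB_{I,II}$ with $\beta_\infty\le2/3$. Then
\[
\mathcal E_t\Rightarrow\DPPP\bigg(C_\star\bigg[\Big(\frac{c_1\alpha Z}{\sqrt{2\pi}\,\sigma_\infty}\Big)^{1/\beta_\infty}S+c_2\bar Z\bigg]\sqrt2e^{-\sqrt2x}\dif x,\ \mathfrak D^{\sqrt2}\bigg).
\]
Here $S$ is independent of $(Z,\bar Z)$ with $\E e^{-aS}=\exp(-a^{\beta_\infty})$, and $\alpha=\lim_{a\downarrow0}a^{-\beta_\infty}(1-\E e^{-a\bar Z})$ lies in $(0,\infty)$.
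\end{enumerate}
\end{theorem}

\begin{remark}
In $\CC_I\cup\CC_{II}$ this is a locally uniform form of the results of \cite{BM21}. The new behaviour is on $\BB_{I,II}$. For example, fix $\theta<\sqrt2$ and take $v=\sqrt2+t^{-h}$ with $0<h<1$. Then
\[
M_t=vt-\frac3{2\theta}\log t+O_\PP(1)+\begin{cases}0&\text{if }\beta_\infty>2/3,\\ \frac1\theta\log\log t&\text{if }\beta_\infty=2/3,\\ h\big(\frac1\theta-\frac3{2\sqrt2}\big)\log t&\text{if }\beta_\infty<2/3.\end{cases}
\]
\end{remark}

\begin{corollary}\label{cor:median}
Let $m$ be the median of $M_t$. If the limit point is not in $\BB_{I,II}$, then $\mathcal E_t$ converges to a limit that does not depend on the approach. This fails at every point of $\BB_{I,II}$.
\end{corollary}

\textbf{Outline.} Section \ref{sec:prelim} reduces Theorem \ref{thm:anom} to the study of one deterministic integral, which is carried out in Section \ref{sec:anom}. Section \ref{sec:normal} proves Theorem \ref{thm:normal}. Section \ref{sec:tight} deduces Theorem \ref{thm:tight} and Corollary \ref{cor:median}.

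\textbf{Notation convention.} The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $t$. We pass to subsequences freely. Let $\mathcal T$ be the set of nonzero continuous nondecreasing functions that vanish on $(-\infty,0]$ and are constant near $+\infty$. To prove $\mathcal E_t\Rightarrow\mathcal E$, it suffices to prove $\E e^{-\langle\mathcal E_t,\varphi\rangle}\to\E e^{-\langle\mathcal E,\varphi\rangle}$ for all translates $\varphi$ of functions in $\mathcal T$. Indeed these translates form a cone whose differences contain $C^1_c(\R)$; see also \cite[Lemma 4.4]{BBCM22}. We keep $\varphi\in\mathcal T$ and translate $m$ instead.

\subsection{Discussion of our results}
The following heuristics are not used in the proofs. If $q_\infty\le0$, an extremal particle comes from a mutation far behind the front of type $1$, and its family travels much further than a typical BBM. A law of large numbers then applies to type $1$ and a tail estimate applies to type $2$. The function $J_t$ is the asymptotic value of the integral of their product.

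Near $\BB_{I,II}$, the type $1$ particles exceed their usual maximum by about $\frac1\theta\log r$ at some moment of $[t-2r,t-r]$. A type $2$ family started there falls back by $\frac3{2\sqrt2}\log r$, plus an amount of order $\Delta r$. The gain exceeds the loss for large $r\lesssim1/\Delta$ when $\theta<2\sqrt2/3$, that is, when $\beta<2/3$. The integral $G$ adds up the contributions of all scales $r$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Brownian motion estimates}
Curved barriers are classically compared with straight ones by a change of measure. We need a form of this comparison that is uniform in the endpoints. For $b\in C^2[0,T]$ put $\|b\|=\int_0^T\sqrt{s\wedge(T-s)}\,|b''(s)|\dif s$.

\begin{lemma}\label{lem:bridge}
Let $\zeta$ be a Brownian bridge from $0$ to $0$ on $[0,T]$, and let $b(0)=x>0$, $b(T)=y>0$. Then, with a universal implied constant,
\[
\mathbf P(\zeta+b>0\text{ on }[0,T])=(1-e^{-2xy/T})\,e^{O(\|b\|+\|b\|^2)} .
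\]
\end{lemma}

\begin{proof}
Let $l$ be the affine function with the same endpoints as $b$. Then $\mathbf P(\zeta+l>0)=1-e^{-2xy/T}$. Put $I=\int b''\zeta\dif s$, so that $\operatorname{Var}I\le\|b\|^2$. By the Cameron--Martin formula, the probability in question is $e^{-\operatorname{Var}I/2}\,\mathbf E[e^{-I};\zeta+l>0]$.

Conditioned to be positive, $\zeta+l$ is a Bessel bridge of dimension $3$. It is therefore the modulus of a Brownian bridge in $\R^3$ from $xe_1$ to $y\omega$, where the unit vector $\omega$ has density proportional to $e^{xy\omega_1/T}$. The variable $E=xy(1-\omega_1)/T$ is a standard exponential conditioned to be at most $2xy/T$, and
\[
\big|(1-\tfrac sT)xe_1+\tfrac sTy\omega\big|^2=l(s)^2-2E\,s(T-s)/T .
\]
So the conditional $L^n$ norm of $\zeta_s$ is at most $C\sqrt{n(s\wedge(T-s))}$, and that of $I$ is at most $C\sqrt n\|b\|$. This sub-Gaussian bound gives the upper estimate, and Jensen's inequality gives the lower one.
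\end{proof}

\subsection{Branching Brownian motion estimates}
Fix $\varphi\in\mathcal T$ and put
\begin{gather*}
U(r,x)=\mathsf P(\mathsf M_r\ge x),\qquad\Phi(r,x)=1-\mathsf E\,e^{-\sum_{u\in\mathsf N_r}\varphi(\mathsf X_u(r)-x)},\\
\gamma_\rho(\varphi)=c(\rho)\int\rho e^{-\rho a}\big(1-\mathsf E\,e^{-\langle\mathfrak D^\rho,\varphi(\cdot+a)\rangle}\big)\dif a .
\end{gather*}
Then $\Phi\le U$, and $\Phi$ is nonincreasing in $x$. The next lemma collects known estimates; see \cite{Chataignier25} for a probabilistic treatment of moderate deviations.

\begin{lemma}\label{lem:tail}
\begin{enumerate}[(i)]
\item For $r\ge1$ and $x\ge-K$, we have $U(r,x)\lesssim_Kr^{-1}(1+|x-\sm(r)|)e^rp_r(x)$. For fixed $\theta'\in(0,\sqrt2)$, we have $U(r,x)\lesssim e^{-\theta'(x-\sm(r))}$ for all $r\ge0$ and $x\in\R$.
\item If $r\to\infty$, $x-\sm(r)\to\infty$ and $x/r\to\rho\in[\sqrt2,\infty)$, then $\Phi(r,x)\sim\gamma_\rho(\varphi)\,r^{-1}(x-\sm(r))e^rp_r(x)$.
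\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a\ge1$, \cite[Corollary 10]{ABK12} gives
\[
U(r,\sm(r)+a)\le Ca\exp\Big(-\sqrt2a-\frac{a^2}{2r}+\frac{3a\log(r+1)}{2\sqrt2\,r}\Big).
\]
Together with the first moment bound for bounded $r$, this implies both estimates when $x\ge\sm(r)+1$. For the remaining $x$, their right sides are bounded below.

(ii) Write $z=x-\sqrt2r$ and $\hat z=z+\frac3{2\sqrt2}\log r$. The function $\Phi$ solves the F-KPP equation with initial datum $1-e^{-\varphi(-x)}$. We use Bramson's estimate \cite[Proposition 8.3]{Bramson83}, as stated in \cite[Proposition 3.3 of the arXiv version]{ABK13}. For large $r_0$ and $r,\hat z\ge8r_0$, it says that $\Phi(r,x)$ equals
\[
\frac{e^{-\sqrt2z}}{\sqrt{2\pi(r-r_0)}}\int_0^\infty\Phi(r_0,\sqrt2r_0+a)\,e^{\sqrt2a-\frac{(a-z)^2}{2(r-r_0)}}\big(1-e^{-2a\hat z/(r-r_0)}\big)\dif a
\]
up to a factor that tends to $1$ uniformly as $r_0\to\infty$. Put $b=\rho-\sqrt2$. Since $\Phi(r_0,\cdot)$ has a Gaussian tail, this expression divided by $r^{-1}\hat ze^rp_r(x)$ converges to
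\[
e^{-b^2r_0/2}\int_0^\infty\Phi(r_0,\sqrt2r_0+a)\,e^{\rho a}\,\frac{1-e^{-2ab}}b\dif a .
\]
Here and below such a fraction means $2a$ when $b=0$. Letting $r_0\to\infty$ shows that (ii) holds with a constant depending only on $\rho$ and $\varphi$. That constant is $\gamma_\rho(\varphi)$, by the known cases $x=\rho r$ for $\rho>\sqrt2$ \cite[Lemma 3.7]{BM21} and $x=\sqrt2r+\sqrt r$ \cite[Corollary 2.9]{Belloum22}; both are recalled in \cite[Lemma 2.3]{MR24}.
\end{proof}

Let $\mathsf Y(\rho)=\mathsf W(\rho)/(\sqrt2-\rho)$ for $0<\rho<\sqrt2$, and $\mathsf Y(\sqrt2)=2\mathsf Z$. For $K\in\R$ put $d_u=(\sqrt2L+K-\mathsf X_u(L))_+$. Since $\min_ud_u\to\infty$ as $L\to\infty$,
\begin{equation}\label{eq:YLK}
\mathsf Y_{L,K}:=\sum_{u\in\mathsf N_L}\frac{1-e^{-2(\sqrt2-\rho)d_u}}{\sqrt2-\rho}\,e^{\rho\mathsf X_u(L)-(1+\rho^2/2)L}\longrightarrow\mathsf Y(\rho)\quad\text{a.s.}
\end{equation}
This sum arises as follows. Fix $L$, and let $s\to\infty$ and $x/s\to\rho$. Let $b$ be a barrier on $[L,s]$ with $\|b\|\lesssim1$, $b(L)\to\sqrt2L+K$, $b(s)/s\to\sqrt2$ and $b(s)-x\to\infty$. Consider the particles that stay below $b$ during $[L,s]$. By the many-to-one formula and Lemma \ref{lem:bridge}, their mean density at $(s,x+a)$, given the history $\mathcal F_L$ of $\mathsf X$ up to time $L$, is
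\begin{equation}\label{eq:cond}
e^{O(\|b\|)}\big(\mathsf Y_{L,K}+o(1)\big)e^{-\rho a}\,\frac{b(s)-x}s\,e^sp_s(x),\qquad\text{uniformly in }a\in[0,1].
\end{equation}

We need only the lower half of a law of large numbers for level sets. Such laws are due to Biggins \cite{Biggins79} at linear distance from the tip and to Flath \cite{Flath25} at sublinear distance; see also \cite{Pain18}. Appendix \ref{app} gives a short proof that covers both ranges.

\begin{lemma}\label{lem:level}
Let $s\to\infty$, $\sm(s)-x\to\infty$ and $x/s\to\rho\in(0,\sqrt2]$. Put $\mathsf D=s^{-1}(\sm(s)-x)e^sp_s(x)$. For fixed $\eta\in(0,1]$,
\[
\#\{u\in\mathsf N_s:\mathsf X_u(s)\in[x,x+\eta]\}\ge\eta\,\mathsf D\,\big(e^{-\rho\eta}\mathsf Y(\rho)-o_\PP(1)\big).
\]
\end{lemma}

\subsection{Many-to-one estimates}
Given a centering $m$, put $h_1=m-\sm_1(t)$ and $h_2=m-\sm(t)$. To a point $(s,x)\in[0,t]\times\R$ we attach
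\[
r=t-s,\quad y=vs-x,\quad\hat y=y-\tfrac3{2\theta}\log\tfrac{t+1}{r+1},\quad z=m-x-\sqrt2r,\quad\hat z=m-x-\sm(r).
\]
Note that $0\le y-\hat y\le\frac3{2\theta}\log(s+1)$ and $e^{\beta s}p_{\sigma^2s}(x)=e^{\theta y}p_{\sigma^2s}(y)$. For $K\ge1$, let $\mathcal G_K$ be the event that all type $1$ particles satisfy $\hat y\ge-K$ throughout $[0,t]$. By Lemma \ref{lem:bridge}, the type $1$ particles whose paths satisfy this constraint up to time $s$ have mean density at most
\begin{equation}\label{eq:dens}
CK\,s^{-1}(\hat y+K)_+\,e^{\theta y}p_{\sigma^2s}(y).
\end{equation}
This gives the standard bound
\begin{equation}\label{eq:barrier}
\PP(\mathcal G_K^c)\le CKe^{-\theta K}.
\end{equation}
Indeed, a particle at distance $d$ below the barrier has a descendant crossing it within unit time with probability at most $Ce^{-cd^2}$. So the first crossing occurs in $[n,n+1]$ with probability at most $CKe^{-\theta K}\big(\frac{t+1}{(n+1)(t-n+1)}\big)^{3/2}$, and we sum over $n$.

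Put $\mathcal A_K=\{(s,x):1\le s\le t-1,\ \hat y\ge-K\}$ and
\[
D(s,x)=\frac{\hat y}{\sigma^2s}e^{\beta s}p_{\sigma^2s}(x),\qquad F(s,x)=D(s,x)\,\frac{\hat z}r\,e^rp_r(m-x).
\]
Let $\bar D,\bar F$ be the same expressions with $1+|\hat y|$ and $1+|\hat z|$ in place of $\hat y$ and $\hat z$. A quantity depending on $t$ and $R$ is called \emph{negligible} if it vanishes when we take $\limsup_{t\to\infty}$ of its absolute value and then let $R\to\infty$.

\begin{proposition}\label{prop:lln}
Let $\mu_t$ be finite measures on $[1,t-1]$, and let $f_t(s,x)\ge0$ be nondecreasing in $x$. Let $\rho\in(0,\theta_\infty]$ and $c_0>0$. Suppose that there are sets $\Omega_t^R$ such that:
\begin{enumerate}[(a)]
\item for fixed $R$, uniformly on $\Omega_t^R$, we have $s\wedge r\to\infty$, $\hat y/\log(s\wedge r)\to\infty$ and $x/(\sigma^2s)\to\rho$;
\item $\int_{\Omega_t^R}f_tD\dif x\dif\mu_t-c_0$ is negligible;
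\item $\int_{\mathcal A_K\setminus\Omega_t^R}f_t\bar D\dif x\dif\mu_t$ is negligible for each $K$.
\end{enumerate}
Put $Y_\rho=W(\rho)/(\theta_\infty-\rho)$, or $Y_\rho=2Z$ if $\rho=\theta_\infty$. Then
\[
\Lambda_t:=\int\sum_{u\in N_s^1}f_t(s,X_u(s))\,\mu_t(\mathrm ds)\longrightarrow c_0Y_\rho\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Let $n_\eta(s,x)$ be the number of type $1$ particles in $[x,x+\eta]$ at time $s$. By monotonicity, $\Lambda_t\ge\int_{\Omega_t^R}f_t\,\eta^{-1}n_\eta\dif x\dif\mu_t$. On $\Omega_t^R$,
\[
\tfrac{\sqrt2}\theta\sm(\beta s)-x=\hat y+O(\log(s\wedge r))\sim\hat y .
\]
Also $Y_\rho=\frac{\sqrt2}{\theta_\infty}\mathsf Y(\sqrt2\rho/\theta_\infty)$. Apply Lemma \ref{lem:level}, after scaling, to arbitrary sequences of points of $\Omega_t^R$. For small $\eta$ and any $M$, bounded convergence gives
\[
\sup_{\Omega_t^R}\E\Big[\Big((e^{-C\eta}Y_\rho)\wedge M-\frac{n_\eta}{\eta D}\Big)_+\Big]\to0 .
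\]
With (b), this yields $\Lambda_t\ge c_0Y_\rho-o_\PP(1)$.

Let $\Lambda_t'$ be the part of $\Lambda_t$ due to particles located in $\Omega_t^R$ whose paths satisfy $\hat y\ge-K$ during $[L/\beta,s]$. By (c) and \eqref{eq:dens}, $\E[\Lambda_t-\Lambda_t';\mathcal G_K]$ is negligible. On $[L/\beta,s]$ the barrier has norm
\[
\lesssim\int_0^s\sqrt a\,(r+1+a)^{-2}\dif a\lesssim(r+1)^{-1/2}\to0 .
\]
So \eqref{eq:cond} gives $\E[\Lambda_t'\mid\mathcal F_L]=(Y_{L,K}+o(1))\int_{\Omega_t^R}f_tD$, where $Y_{L,K}$ is the rescaled sum \eqref{eq:YLK} and tends to $Y_\rho$ as $L\to\infty$. Use Jensen's inequality and \eqref{eq:barrier}, and let $t,R,L,K$ tend to infinity in this order. We obtain $\liminf\E e^{-\Lambda_t}\ge\E e^{-c_0Y_\rho}$. Together with the lower bound on $\Lambda_t$, this implies $e^{-\Lambda_t}\to e^{-c_0Y_\rho}$ in $L^1$.
\end{proof}

As in \cite{BM21,MR24}, we now condition on the type $1$ particles, given which the mutations form a Poisson process.

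\begin{corollary}\label{cor:crit}
Let $q_\infty\le0$ and $h_1,h_2\to\infty$. Suppose that there are sets $\Omega_t^R$ such that:
\begin{enumerate}[(a)]
\item for fixed $R$, uniformly on $\Omega_t^R$, the quantities $s\wedge r$, $\hat y/\log(s\wedge r)$ and $\hat z$ tend to infinity, while $x/(\sigma^2s)$ and $(m-x)/r$ tend to $\lambda_\infty$;
\item $\int_{\Omega_t^R}F\dif s\dif x-c_0$ is negligible;
\item $\int_{\mathcal A_K\setminus\Omega_t^R}\bar F\dif s\dif x$ is negligible for each $K$.
\end{enumerate}
Then $\E e^{-\langle\mathcal E_t,\varphi\rangle}\to\E\exp(-c_0\gamma_{\lambda_\infty}(\varphi)Y)$ for all $\varphi\in\mathcal T$.
\end{corollary}

\begin{proof}
Type $1$ particles do not contribute, by \eqref{eq:barrier} and $h_1\to\infty$. Mutations in $[0,1]$ do not contribute, since $h_2\to\infty$. For $r\le1$ we have $U(r,x)\lesssim e^{-2\theta x}$. So \eqref{eq:dens} gives
\begin{equation}\label{eq:last}
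\PP(\text{a mutation in }[t-1,t]\text{ has a descendant above }m\text{ at time }t;\ \mathcal G_K)\lesssim_Ke^{-2\theta h_1}.
\end{equation}
The remaining particles have Laplace functional $\E\exp(-\int_1^{t-1}\sum_{u\in N_s^1}\Phi(t-s,m-X_u(s))\dif s)$. On $\mathcal A_K$ we have $m-x\ge h_1-K-C$. By Lemma \ref{lem:tail}, Proposition \ref{prop:lln} therefore applies to $f_t(s,x)=\Phi(r,m-x)$, with constant $c_0\gamma_{\lambda_\infty}(\varphi)$.
\end{proof}

\section{Approaching the closure of $\CC_{III}$}\label{sec:anom}

In this section we prove Theorem \ref{thm:anom}. Let $m$ be any centering with $J_t(m)\to c_0\in(0,\infty)$. We check the hypotheses of Corollary \ref{cor:crit} in each regime. This suffices, because adding a constant $a$ to $m$ multiplies $c_0$ by $e^{-\lambda_\infty a}$. That is clear in (A) and (T), and is checked below in (N). Constants may depend on $K$.

\subsection{Approaching through $\CC_{III}$ and its edges}
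Assume (A). Then $k\le(1+o(1))\eps$, so $|\Delta|\lesssim\eps^2$ and $\Delta\le k^2/2\theta\le(\frac12+o(1))\eps$. Hence $(1-\sigma^2)\theta=\eps-\Delta\asymp\eps$. Moreover,
\[
\theta^2-\lambda^2=\frac{\eps^2-\kappa_1}{1-\sigma^2},\qquad\lambda^2-2=\frac{\sigma^2(\eps^2-\kappa_2)}{1-\sigma^2}.
\]
One of the numbers $\eps^2-\kappa_i$ equals $-q(\eps+k)$, and the other is of order $\eps^2$. So $\lambda$ is well defined. Put $a=\theta-\lambda$ and $b=\lambda-\sqrt2$, so that $a+b=\eps$. If $\Delta\ge0$, then $b\asymp\eps$ and $a$ equals $-q$ times a factor of order one. If $\Delta<0$, the roles are exchanged. Thus $a,b\ge-Ct^{-1/2}$ and $\lambda\to\lambda_\infty$. With $\bar a=|a|+t^{-1/2}$, $\bar b=|b|+t^{-1/2}$ and $\eps'=(1-\sigma^2)\lambda\asymp\eps$, we have
\begin{equation}\label{eq:Asize}
e^{\lambda(m-v^*t)}\asymp\frac{\bar a\bar b}{\eps'}\asymp Q,\qquad v^*=v+\frac{\sigma^2a^2}{2\lambda}=\sqrt2+\frac{b^2}{2\lambda}.
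\end{equation}
In particular $m\ge v^*t-\frac1{2\lambda}\log t-C$. This gives $h_2\to\infty$. It also gives $h_1\to\infty$, by the logarithmic terms if $a\to0$ and by the linear terms otherwise.

Put $V=\sigma^2s+r\asymp t$ and $w=\sqrt t/\eps'$, so that $\sqrt t\lesssim w=o(t)$. We use the variables $(\tau,\xi)$ defined by
\[
\tau=\frac{m-\lambda V}{\sqrt t}=\frac{s-s_*}w,\qquad x=\frac{\sigma^2s}Vm+\xi\sqrt{\frac{\sigma^2sr}V}.
\]
Here $s_*$ and $r_*=t-s_*$ satisfy
\begin{equation}\label{eq:sstar}
\begin{aligned}
\eps's_*&=\lambda t-m=\tfrac{\lambda+\sqrt2}{2\lambda}\,bt+O(\log t),\\
\eps'r_*&=m-\sigma^2\lambda t=\tfrac{\theta+\lambda}{2\lambda}\,\sigma^2at+O(\log t).
\end{aligned}
\end{equation}
Since $\beta+\sigma^2\lambda^2/2=1+\lambda^2/2=\lambda v^*$, we have the exact formulas
\begin{gather}
F\dif s\dif x=\frac{e^{-\lambda(m-v^*t)}}{\eps'}\,\frac{\hat y}{\sigma^2s}\,\frac{\hat z}r\,p_{V/t}(\tau)\,p_1(\xi)\dif\tau\dif\xi,\label{eq:AF}\\
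\frac y{\sigma^2s}=a-\frac{\tau\sqrt t}V-\xi\sqrt{\frac r{\sigma^2sV}},\qquad\frac zr=b+\frac{\tau\sqrt t}V-\xi\sqrt{\frac{\sigma^2s}{rV}}.\label{eq:Ayz}
\end{gather}
Let $\Omega_t^R=\{|\tau|\le R,\ |\xi|\le R,\ s\wedge r\ge w/R\}$.

\emph{Condition (c).} We claim that $(\bar a^2s)^{-1}\lesssim(1+|\tau|)(1+w/s)$. If $a\ge\eps/2$, this holds because $a^2w\gtrsim\eps\sqrt t\to\infty$. Otherwise $b\ge\eps/2$, so $s_*\gtrsim t$ by \eqref{eq:sstar}, and $(\bar a^2s)^{-1}\le t/s\lesssim s_*/s\le1+|\tau|w/s$. The same argument applies to $(\bar b^2r)^{-1}$. The logarithms in $\hat y$ and $\hat z$ are $O(\sqrt s)$ and $O(\sqrt r)$. Hence \eqref{eq:Asize}, \eqref{eq:AF} and \eqref{eq:Ayz} give
\[
\bar F\dif s\dif x\lesssim\big(1+\sqrt{w/(s\wedge r)}\big)e^{-c(\tau^2+\xi^2)}\dif\tau\dif\xi .
\]
As $s/w$ and $r/w$ are translates of $\pm\tau$, the right side is uniformly integrable. This proves (c).

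\emph{Conditions (a) and (b).} We may assume that $a\sqrt t\to A$ and $b\sqrt t\to B$ in $(-\infty,\infty]$. At most one of $A,B$ is finite. The following statements hold uniformly on $\Omega_t^R$.

If $A=\infty$, then either $a\ge\eps/2$ or $s\asymp t$. In both cases $a\sqrt s\to\infty$ and $as\gtrsim\sqrt t$, so $y\sim\sigma^2as\gtrsim\sqrt t$. If $A<\infty$, then $r=O(w)$ and $V\sim\sigma^2t$. In that case \eqref{eq:sstar} and \eqref{eq:Ayz} show that $y/\sqrt t$ and $r/w$ both equal $\sigma^2A-\tau+o(1)$.

Similarly, if $B=\infty$, then $z\sim br\gtrsim\sqrt t$. If $B<\infty$, then $V\sim t$, and $z/\sqrt t$ and $s/w$ both equal $B+\tau+o(1)$.

In all cases $y,z\gtrsim\sqrt t$, so $\hat y\sim y$ and $\hat z\sim z$, and (a) follows from \eqref{eq:Ayz}. Up to a negligible relative error, the integral of $\frac{\hat y}{\sigma^2s}\frac{\hat z}rp_{V/t}(\tau)p_1(\xi)$ over $\Omega_t^R$ is
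\[
ab\ \ (A=B=\infty),\qquad\frac{b\,H(\sigma A)}{\sigma\sqrt t}\ \ (A<\infty),\qquad\frac{a\,H(B)}{\sqrt t}\ \ (B<\infty).
\]
In the first case we used that $s_*/w,r_*/w\to\infty$ and that $V/t$ varies by $o(1)$ on $\Omega^R_t$. Since $H(x)\sim x$ as $x\to\infty$, this proves (b).

\subsection{Approaching $(1,1)$ inside the critical window}
Assume (T), with $\eps\sqrt t\to A$ and $\Delta t\to B$. Then $m=\sqrt2t-\frac1{2\sqrt2}\log t+O(1)$, so $h_1,h_2\to\infty$. The numbers $y,\hat y,z,\hat z$ differ from each other by $O(\log t)$, and
\[
F=\frac{\hat y\hat z\,e^{-\sqrt2(m-\sqrt2t)}}{2\pi\sigma^3(sr)^{3/2}}\exp\Big(\eps y+\sqrt2\Delta s-\frac{y^2}{2\sigma^2s}-\frac{z^2}{2r}\Big).
\]
Put $\tau=s/t$, $\omega=y/\sqrt t$ and $\Omega_t^R=\{R^{-1}\le\tau\le1-R^{-1},\ R^{-1}\le\omega\le R\}$. Condition (a) is clear.

Integrating in $y$ if $s\le t/2$, and in $z$ otherwise, we get
\[
\int\bar F\dif x\lesssim t^{-1}\big(1+\log^2t/(s\wedge r)\big).
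\]
So the range $1\le s\wedge r\le t/R$ is negligible. For $\tau$ in a compact subset of $(0,1)$, we have $\bar F\dif s\dif x\lesssim e^{-c\omega^2}\dif\tau\dif\omega$, and $\omega\ge-o(1)$ on $\mathcal A_K$. This proves (c). On $\Omega_t^R$,
\[
F\dif s\dif x\sim\frac{e^{-\sqrt2(m-\sqrt2t)}}{\sqrt t}\,\frac{\omega^2}{2\pi(\tau(1-\tau))^{3/2}}\exp\Big(A\omega+\sqrt2B\tau-\frac{\omega^2}{2\tau(1-\tau)}\Big)\dif\tau\dif\omega .
\]
Rescaling $\omega$ by $\sqrt{\tau(1-\tau)}$ gives $\Xi(A,B)$ and proves (b).

\subsection{Approaching $\partial\CC_{III}$ from the normal side}\label{sec:N}
The relevant mutations now occur near one end of $[0,t]$. To treat both ends together, put
\[
(n_1,w_1,\hat w_1,\theta_1)=(r,z,\hat z,\theta),\qquad(n_2,w_2,\hat w_2,\theta_2)=(\sigma^2s,y,\hat y,\sqrt2).
\]
For all parameters and for $\{i,j\}=\{1,2\}$, the definitions give
\begin{gather}
F=\frac{\hat w_1\hat w_2\,(t+1)^{3/2}e^{-\theta_ih_i}}{2\pi(n_1n_2)^{3/2}}\,e^{E_i-w_j^2/2n_j},\qquad E_i=\eps w_i-\frac{\kappa_in_i}2-\frac{w_i^2}{2n_i},\label{eq:NF}\\
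\hat w_i=w_i+O(\log(n_i+2)),\qquad\hat w_j=w_i+(-1)^i\Big(h_i+\frac{\kappa_in_i}{2\theta_i}\Big)+O(\log(n_i+2)).\label{eq:Nw}
\end{gather}
On $\mathcal A_K$, provided that $h_1\ge-C$, we also have
\begin{gather}
w_1\ge\Delta r-C\log(r+2),\qquad w_2\ge-K,\label{eq:Ncon}\\
(1+|\hat w_j|)\,n_j^{-3/2}e^{-w_j^2/2n_j}\lesssim n_j^{-1}e^{-w_j^2/4n_j}.\label{eq:Nfar}
\end{gather}
Let $\mathcal H_1$ and $\mathcal H_2$ be the halves of $\mathcal A_K$ on which $r\le t/2$ and $s<t/2$, respectively.

Assume (N), and put $T=q^2t\to\infty$. Write $J_t(m)=J^{(1)}+J^{(2)}$ for the two terms in its definition, so that $J^{(i)}\asymp q^{-2}e^{-\theta_ih_i}$. We may assume that both converge. Then $h_1,h_2\to\infty$, and $h_i=O(\log(1/q))$ whenever $\lim J^{(i)}>0$.

We say that the speeds are \emph{separated} if $|\Delta|t\ge\frac1{10}\log T$, and \emph{close} otherwise. If they are close, then $k/q\to0$, so $\eps\sim-q$ and the limit point is $(1,1)$.

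If they are separated, let $i$ be the index with $\kappa_i=k^2$. Then $k^2t\gtrsim\log T$ and $q\log t=q\log T+2q\log(1/q)=o(\log T)$. Hence $|\eps|\log t\le(k+q)\log t=o(|\Delta|t)$. Now $h_2-h_1=\Delta t+O(|\eps|\log t)$ and $h_1\wedge h_2=O(\log t)$. It follows that $\theta_jh_j-\theta_ih_i\to\infty$, so $J^{(j)}\to0$ and $J^{(i)}\to c_0$. Moreover $\theta_i\to\lambda_\infty$.

In both cases, translating $m$ has the effect announced at the start of this section.

\smallskip
\textbf{Case 1: $k/q\to\infty$.} The speeds are separated, and $\eps\sim k$. Put $\tau=kqn_i$ and $w_i=\eps n_i+\xi\sqrt{n_i}$, so that
\[
E_i=-\frac{\xi^2}2-\frac{k+\eps}{2k}\,\tau .
\]
Let $\Omega_t^R=\{R^{-1}\le\tau\le R,\ |\xi|\le R\}$. By \eqref{eq:Nw},
\[
1+|\hat w_i|\lesssim kn_i+(1+|\xi|)\sqrt{n_i},\qquad1+|\hat w_j|\lesssim q^{-1}(1+\tau)(1+|\xi|).
\]
On $\mathcal H_i$ we have $n_j\asymp t$. Since $k\sqrt{n_i}\ge\sqrt\tau$, we obtain there
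\[
\bar F\dif s\dif x\lesssim(1+\tau^{-1/2})e^{-c(\tau+\xi^2)}\dif\tau\dif\xi .
\]
On $\mathcal H_j$ we have $n_i\asymp t$, so \eqref{eq:NF} and \eqref{eq:Nfar} give $\bar F\lesssim q^2kt\,e^{-ckqt}n_j^{-1}e^{-w_j^2/4n_j}$. The integral of this bound is
\[
\lesssim q^2kt^{3/2}e^{-ckqt}\le(kqt)^{3/2}e^{-ckqt}\to0 .
\]
This proves (c).

On $\Omega_t^R$ we have $1\ll n_i\le q^{-2}\ll t$ and $w_i/n_i\to\eps_\infty$. Also $w_j=O(q^{-1}+\log t)=o(\sqrt t)$. Since $k\to\eps_\infty$, \eqref{eq:Nw} gives
\[
q\hat w_i\sim\tau,\qquad q\hat w_j\sim\tau\Big(1+(-1)^i\frac k{2\theta_i}\Big)\sim\tau\,\frac{\theta+\sqrt2}{2\theta_i}.
\]
This proves (a). It also gives $F\dif s\dif x\sim J^{(i)}\tau e^{-\tau}p_1(\xi)\dif\tau\dif\xi$, which proves (b).

\smallskip
\textbf{Case 2: $k/q\to\chi<\infty$.} The limit point is $(1,1)$. If the speeds are separated, $i$ is as above. If they are close, $i$ is either index. Put $\tau=q^2n_i$ and $\omega=qw_i$. On $\mathcal A_K$, the quantity $q\log(n_i+2)$ is both $O(\sqrt\tau)$ and $o(1)\log(\tau+2)$. We claim that on $\mathcal A_K$,
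\begin{equation}\label{eq:Ebound}
E_i\le C+\vartheta\log(\tau+2)-c\big(|\omega|+\omega^2/\tau+|\kappa_i|n_i\big),
\end{equation}
where $\vartheta=o(1)$ for separated speeds and $\vartheta=1/6$ for close speeds.

For separated speeds, fix $\eta\in(0,1)$ with $\eta k\le q/2$. Since $k^2n_i/2+w_i^2/2n_i\ge kw_i$, we have for $w_i\ge0$
\begin{equation}\label{eq:amgm}
E_i\le-qw_i/2-\eta\big(k^2n_i/2+w_i^2/2n_i\big).
\end{equation}
For $w_i<0$, \eqref{eq:Ncon} gives $|\omega|\le o(1)\log(\tau+2)$. So \eqref{eq:Ebound} holds.

For close speeds, concavity gives $|\Delta|a\le\frac1{10}\log(1+q^2a)$ for $0\le a\le t$. Thus $|\kappa_i|n_i/2\le0.15\log(\tau+2)+C$, and \eqref{eq:Ncon} again gives $\omega\ge-o(1)\log(\tau+2)$. As $\eps\sim-q$, \eqref{eq:Ebound} follows.

By \eqref{eq:NF}, \eqref{eq:Nw} and \eqref{eq:Ebound}, we have on $\mathcal H_i$
\[
\bar F\dif s\dif x\lesssim J^{(i)}(1+qh_i)\min(\tau^{-1},\tau^{-5/4})\,e^{-c|\omega|-c\omega^2/\tau}\dif\tau\dif\omega .
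\]
This function of $(\tau,\omega)$ is integrable. Also $J^{(i)}qh_i\to0$, because $h_i\lesssim\log(1/q)+|\log J^{(i)}|$.

For separated speeds we must still treat $\mathcal H_j$, where $\tau\asymp T$. There \eqref{eq:Nfar} and \eqref{eq:Ebound} give
\[
\bar F\lesssim q\,T^{o(1)}e^{-ck^2t}\,e^{-c|\omega|}\,n_j^{-1}e^{-w_j^2/4n_j}.
\]
Since $k^2t\gtrsim\log T$,
\[
\int_{\mathcal H_j}\bar F\lesssim qT^{-c}\int_0^{Ct}\min\big(n^{-1/2},(qn)^{-1}\big)\dif n\lesssim T^{-c}\log T\to0 .
\]

Let $\Omega_t^R$ be the union of the sets $\{\tau,\omega\in[R^{-1},R]\}$ over those $i$ with $\lim J^{(i)}>0$. For bounded $\tau$ we have $\omega\ge-o(1)$ on $\mathcal A_K$, so the preceding bounds prove (c). On the $i$-th set, $q\hat w_1\sim q\hat w_2\sim\omega$ and $w_j=o(\sqrt t)$. So (a) holds, and
\[
F\dif s\dif x\sim J^{(i)}\,\omega e^{-\omega}\cdot\frac\omega{\sqrt{2\pi\tau^3}}e^{-(\omega-\chi\tau)^2/2\tau}\dif\tau\dif\omega .
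\]
The last factor is the density of the hitting time of $\omega$ by a Brownian motion with drift $\chi\ge0$. The total mass is therefore $J^{(i)}$, which proves (b). The proof of Theorem \ref{thm:anom} is complete. \qed

\section{Approaching $\BB_{I,II}$, $\CC_I$ and $\CC_{II}$}\label{sec:normal}

In this section $q_\infty>0$, and $m$ is any centering satisfying \eqref{eq:c12} with $0<c_1+c_2<\infty$. Since $G\gtrsim1$, we have $h_1,h_2\ge-C$, and $h_1\to\infty$ if $c_1=0$. In case (i) of Theorem \ref{thm:normal}, $G$ converges to a finite limit. In case (ii), $\Delta\to0$ and $\nu\to3\beta_\infty/2\le1$, so $G\to\infty$. A mutation is called \emph{successful} if it has a descendant above $m$ at time $t$.

\subsection{Localization of the mutation time}
When the limit point is in $\BB_{I,II}$, we fix $\theta'\in(\theta_\infty,\sqrt2)$ and put $j(s)=\hat z-y$. Explicitly,
\begin{equation}\label{eq:j}
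j(s)=h_2-\Delta s-\tfrac3{2\sqrt2}\log\tfrac{t+1}{r+1}=h_1+\Delta r+\tfrac3{2\sqrt2}\log(r+1)-\tfrac3{2\theta}\log(t+1).
\end{equation}

\begin{lemma}\label{lem:apriori}
The following hold uniformly for parameters near a given point of $\BB_{I,II}$.
\begin{enumerate}[(i)]
\item For all $t,m$, all $K\ge1$ and every interval $I\subset[0,t]$,
\[
\PP(\text{a successful mutation occurs in }I;\ \mathcal G_K)\le CK\int_I(s+1)^{-3/2}\big(K+j(s)_-\big)e^{-\theta j(s)}\dif s .
\]
\item Let $d>0$ and $n\in[1,\infty]$. Mark each mutation $(s,x)$ with probability at most $Ce^{-\theta'(d+vs-x)}$. The probability of a marked mutation before time $n$ is at most $C'e^{-\theta d-cd/\sqrt n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:tail}, a mutation at $(s,x)$ succeeds with probability $\lesssim\min(1,e^{-\theta'(y+j(s))})$. For $s\ge1$, integrate this against \eqref{eq:dens}, using $\hat y\le y$. For $s\le1$, integrate it against $e^{\theta y}p_{\sigma^2s}(y)$.

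(ii) Stop the type $1$ particles on the line $x=d+vs$. The probability is at most the mean number of particles stopped before time $n$, plus the mean number of marks produced before stopping. Let $B$ be a Brownian motion of variance $\sigma^2$ started at $d$, and let $\tau_0$ be its hitting time of $0$. By the many-to-one formula, the sum is at most
\[
e^{-\theta d}\,\mathbf E\Big[1_{\{\tau_0\le n\}}+C\int_0^{\tau_0\wedge n}e^{-(\theta'-\theta)B_s}\dif s\Big].
\]
Use $1_{\{s\le n\}}\le e^{1-s/n}$, and put $\mu=\sigma^{-1}\sqrt{2/n}$. We have $\mathbf Ee^{-\tau_0/n}=e^{-\mu d}$. The $\frac1n$-resolvent density of the killed motion at $d'$ is at most $2\sigma^{-2}d'e^{-\mu|d-d'|}$. So the expectation is $\lesssim e^{-\mu'd}$ with $\mu'=\min(\mu,(\theta'-\theta)/2)\gtrsim n^{-1/2}$.
\end{proof}

For $R\ge1$ define
\[
\ell=0\ \text{ if }c_1=0,\qquad\ell=R\ \text{ if }c_1>0\text{ in case (i)},\qquad\ell=R/\Delta\ \text{ if }c_1>0\text{ in case (ii)}.
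\]

\begin{lemma}\label{lem:middle}
The probability of a successful mutation in $[R,t-\ell]$ is negligible. If the limit point is in $\BB_{I,II}$ and $c_1>0$, then $\Delta t\gtrsim\log t$, and $G^{-1}\int_{\ell/2}^tg$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{eq:barrier} we may work on $\mathcal G_K$. When $c_1=0$, the interval $[t-1,t]$ is covered by \eqref{eq:last}.

Suppose first that $\Delta_\infty\ne0$, and let $i$ be the index with $\kappa_i=k^2$. Then $q\asymp k\asymp1$ and $h_i=O(1)$. By \eqref{eq:Ncon} and \eqref{eq:amgm}, $E_i\le C-c(|w_i|+n_i)$ on $\mathcal A_K$. Since $t\lesssim n_1n_2$, \eqref{eq:NF} and \eqref{eq:Nw} bound the integral of $\bar F$ in $x$ by $Ce^{-cn_i}$. This proves the claim.

Now let the limit point be in $\BB_{I,II}$, so that $\nu_\infty<3/2$. By \eqref{eq:j},
\begin{equation}\label{eq:h12}
\theta h_2=\theta h_1+\theta\Delta t-(\tfrac32-\nu)\log(t+1).
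\end{equation}

\textbf{Step 1: $R\le s\le3t/4$.} We claim that $\theta j(s)\ge-\frac5{12}\log(s+1)-C$. This is clear if $\Delta\le0$. If $\Delta>0$, then $e^{\theta h_1}\gtrsim G\gtrsim t^{1-\nu}/(1+\Delta t)$, so \eqref{eq:h12} gives
\[
\theta h_2\ge0.9\,\theta\Delta t-\tfrac12\log t-C .
\]
Take the convex combination of this inequality, with weight $s/(0.9t)$, and of $\theta h_2\ge-C$. We get $\theta(h_2-\Delta s)\ge-\frac s{1.8t}\log t-C$. By concavity, $\frac st\log t\le\frac34\log(s+1)+C$ on $[0,3t/4]$, and the claim follows. Lemma \ref{lem:apriori}(i) now bounds the contribution of this range by $C_K\int_R^\infty s^{-13/12}\log(s+2)\dif s$.

\textbf{Step 2: $r\le t/4$, with $\Delta t\le\eta\log t$.} Here $\eta>0$ is fixed so that $\theta_\infty\eta+\max(\nu_\infty,1)<3/2$. By \eqref{eq:j}, $e^{-\theta j(s)}\lesssim t^{\theta\eta+\nu}(r+1)^{-\nu}$. So Lemma \ref{lem:apriori}(i) gives the bound
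\[
C_K\,t^{\theta\eta+\max(\nu,1)-3/2}\log^2t\to0 .
\]
By \eqref{eq:h12} and $h_2\ge-C$, the same expression bounds $Ge^{-\theta h_1}$. Thus $c_1=0$ in this case.

\textbf{Step 3: $r\le t/4$, with $\Delta t>\eta\log t$.} A plain first moment loses a logarithm here, so we work with blocks. Let $1\le n\le t/4$. On the block $r\in[n,2n]$, the minimum of $j$ is $j_n=j(t-n)$, and $e^{-\theta j_n}=(t+1)^{3/2}e^{-\theta h_1}g(n)$.

Consider a type $1$ particle at time $t-2n$, and put $d=y+j_n$. By Lemma \ref{lem:apriori}(ii), it produces a successful mutation in the block with probability $\lesssim\min(1,e^{-\theta d-cd/\sqrt n})$. By \eqref{eq:j}, $\hat y\le d+C\log(n+1)$. So \eqref{eq:dens} bounds the probability of a successful mutation in the block by
\[
C_Ke^{-\theta h_1}g(n)\int_\R\big(|d|+\log(n+1)\big)\min\big(e^{\theta d},e^{-cd/\sqrt n}\big)\dif d\lesssim_Ke^{-\theta h_1}ng(n)\le2e^{-\theta h_1}\int_{n/2}^ng .
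\]
Summing over $n=2^l(\ell\vee1)\le t/4$ gives $C_Ke^{-\theta h_1}\int_{\ell/2}^tg$. This tends to $0$ if $c_1=0$. If $c_1>0$, it remains to see that $G^{-1}\int_{\ell/2}^tg$ is negligible. In case (i) this holds because $\nu_\infty>1$. In case (ii), for $R\ge2$,
\[
\int_{\ell/2}^\infty g\lesssim\Delta^{\nu-1}e^{-\theta R/2},\qquad G\ge\int_0^{1/\Delta}g\gtrsim\Delta^{\nu-1}.\qedhere
\]
\end{proof}

\subsection{Early mutations, and late mutations for bounded $G$}\label{sec:early}
By Lemma \ref{lem:middle}, we may keep only two parts of $\mathcal E_t$. The \emph{early part} descends from the mutations in $[0,R]$. The \emph{late part} descends from the type $1$ particles at time $t-\ell$. Put
\[
\Psi(r,x)=1-\E e^{-\sum_{u\in N_r}\varphi(X_u(r)-x)},
\]
computed with the current parameters. Given the type $1$ particles up to time $t-\ell$, the Laplace functional of the two parts together is
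\begin{equation}\label{eq:two}
\exp\Big(-\int_0^R\sum_{u\in N_s^1}\Phi(t-s,m-X_u(s))\dif s\Big)\prod_{u\in N_{t-\ell}^1}\big(1-\Psi(\ell,m-X_u(t-\ell))\big).
\end{equation}
Let $\gamma=\gamma_{\sqrt2}(\varphi)/\sqrt{2\pi}$. By \eqref{eq:bbm} and monotonicity, uniformly in $x$ as $r\to\infty$,
\[
\Phi(r,\sm(r)+x)\to\Phi_*(x):=1-\mathsf E\exp(-\gamma\mathsf Ze^{-\sqrt2x}).
\]
So the first factor in \eqref{eq:two} converges almost surely to $\E[e^{-c_2\gamma\bar Z_R}\mid\mathsf X]$, where $\bar Z_R$ is the part of $\bar Z$ due to mutations before time $R$. If $c_1=0$, the second factor tends to $1$ in probability. Letting $R\to\infty$ proves Theorem \ref{thm:normal} for $c_1=0$, in both cases.

\begin{proof}[Proof of Theorem \ref{thm:normal}(i) for $c_1>0$]
We follow the argument of \cite{BM21} for $\CC_I$. The convergence \eqref{eq:bbm} holds jointly with any random variable that is measurable with respect to $\mathsf X$. To see this, condition on $\mathcal F_L$, and use the branching property and $\mathsf Z=\sum_{u\in\mathsf N_L}e^{\sqrt2\mathsf X_u(L)-2L}\mathsf Z^{(u)}$.

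Apply this to the type $1$ particles at time $t-R$. By \eqref{eq:dens}, on $\mathcal G_K$ those with $\hat y\ge A$ have on average at most $C_{K,R}\int_A^\infty(1+a)e^{-\theta a}\dif a$ descendants above $m$. Also, the law of the two-type process at time $R$ is continuous in the parameters. So the late part converges, jointly with $\mathsf X$, to an independent point process $\mathcal S_R$ shifted by $\theta_\infty^{-1}\log(c_1Z)$. Up to a deterministic shift, $\mathcal S_R$ is obtained by running the limiting two-type process for time $R$ from each atom of a decorated Poisson process of intensity $e^{-\theta_\infty x}\dif x$. Hence $\Gamma_R(\varphi)=-\log\E e^{-\langle\mathcal S_R,\varphi\rangle}$ satisfies
\begin{equation}\label{eq:stable}
\Gamma_R(\varphi(\cdot+a))=e^{\theta_\infty a}\,\Gamma_R(\varphi).
\end{equation}

The late part increases with $R$, so $\Gamma_R$ increases to a limit $\Gamma$. By Lemma \ref{lem:middle},
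\[
\sup_{\varphi\in\mathcal T}\big(\E e^{-c_1Z\Gamma_R(\varphi)}-\E e^{-c_1Z\Gamma(\varphi)}\big)\to0\qquad(R\to\infty).
\]
Thus $\Gamma(\eta\varphi)\to0$ as $\eta\downarrow0$. So $\mathcal S_R$ converges to a nonzero point process $\mathcal S$ that has a largest atom and Laplace functional $e^{-\Gamma}$.

By \eqref{eq:stable}, if $e^{\theta_\infty a}+e^{\theta_\infty b}=1$, then two independent copies of $\mathcal S$ shifted by $a$ and $b$ superpose to a copy of $\mathcal S$. By Maillard's theorem \cite{Maillard13}, such a point process has the form $\DPPP(Ce^{-\theta_\infty x}\dif x,\mathfrak D_{(I)})$. Finally, \eqref{eq:two} gives $\E e^{-\langle\mathcal E_t,\varphi\rangle}\to\E e^{-c_1Z\Gamma(\varphi)-c_2\gamma\bar Z}$.
\end{proof}

\subsection{Late mutations for $\beta_\infty\le2/3$}
We first determine the tail of $\bar Z$.

\begin{lemma}\label{lem:wave}
Fix $(\beta,\sigma^2)\in\BB_{I,II}$. The limit $\alpha=\lim_{a\downarrow0}a^{-\beta}(1-\E e^{-a\bar Z})$ exists in $(0,\infty)$. The function $\Psi_*(x)=1-\E\exp(-\gamma\bar Ze^{-\sqrt2x})$ satisfies
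\[
E_*:=\frac{\sigma^2}2\Psi_*(0)+\int_0^\infty xe^{\theta x}\big[(1-\Psi_*)\Phi_*-\beta\Psi_*^2\big](x)\dif x=\frac{\sigma^2}2\alpha\gamma^\beta .
\]
\end{lemma}

\begin{proof}
We have $1-\Psi_*(x)=\E\exp(-\int_0^\infty\sum_{u\in N_s^1}\Phi_*(x+vs-X_u(s))\dif s)$, and $\Phi_*(x)\lesssim e^{-\theta'x}$. So $\mathcal U_*=e^{\theta x}\Psi_*$ is bounded, by Lemma \ref{lem:apriori}(ii) with $n=\infty$. The branching property gives
\[
\tfrac{\sigma^2}2\Psi_*''+v\Psi_*'+\beta\Psi_*(1-\Psi_*)+(1-\Psi_*)\Phi_*=0,
\]
that is, $\frac{\sigma^2}2\mathcal U_*''=-e^{\theta x}[(1-\Psi_*)\Phi_*-\beta\Psi_*^2]$. The right side decays exponentially. As $\mathcal U_*$ is bounded, $\mathcal U_*'$ also decays exponentially and $\mathcal U_*(\infty)$ exists. Integration by parts gives $E_*=\frac{\sigma^2}2\mathcal U_*(\infty)$.

Suppose that $\mathcal U_*(\infty)=0$. Since $\mathcal U_*''\le Ce^{-\theta x}\mathcal U_*$, for all large $x$ we would have
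\[
\mathcal U_*(x)\le C\int_x^\infty(a-x)e^{-\theta a}\mathcal U_*(a)\dif a\le\tfrac12\sup_{a\ge x}\mathcal U_*(a).
\]
This contradicts $\mathcal U_*>0$. As $\theta=\sqrt2\beta$, we conclude that $\alpha$ exists, is positive, and satisfies $\mathcal U_*(\infty)=\alpha\gamma^\beta$.
\end{proof}

For the rest of this section we are in case (ii) with $c_1>0$. Then $\Delta>0$ and $\ell=R/\Delta\to\infty$, while $\ell=o(t)$ by Lemma \ref{lem:middle}. We fix $R$, and constants may depend on it. The quantities $\Psi_*,E_*,\alpha$ refer to the limit point. Put
\[
\mathcal U(r,x)=g(r)e^{\theta x}\Psi(r,\sm(r)+x),\qquad\mathcal M_n(r)=\int_0^\infty x^n\,\mathcal U(r,x)\dif x .
\]
We view $\mathcal U$ as an approximate solution of the heat equation on a half-line, in the spirit of \cite{HNRR13}. Here the type $2$ particles supply a boundary value of order $g(r)$.

\begin{lemma}\label{lem:moments}
For $r\le\ell$ and $x\ge0$ we have $\Psi(r,\sm(r)+x)\lesssim(1+x)^2e^{-\theta x}$. Moreover, $\mathcal M_1(\ell)=E_*\int_0^\ell g+o(G)$ and $\mathcal M_3(\ell)\lesssim\ell G$.
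\end{lemma}

\begin{proof}
For the first claim we may assume $x\ge R+2$. Take horizon $r$, centering $\sm(r)+x$ and $K=x-R-1$. Since $\sm_1(r)\le\sm(r)+R$, no type $1$ particle ends above the centering on $\mathcal G_K$. Also $j(s)\ge x-R-\frac3{2\sqrt2}\log\frac{r+1}{r-s+1}$. As $\nu_\infty<3/2$, \eqref{eq:barrier} and Lemma \ref{lem:apriori}(i) give
\[
\Psi(r,\sm(r)+x)\lesssim xe^{-\theta x}+x^2e^{-\theta x}\int_0^r\Big(\frac{r+1}{(s+1)(r-s+1)}\Big)^{3/2}\dif s\lesssim x^2e^{-\theta x}.
\]

Next, $\Psi(r,\sm(r)+x)\to\Psi_*(x)$ whenever $r,t\to\infty$ with $r\le\ell$. Indeed $\Delta r\le R$, so by Step 2 of Lemma \ref{lem:middle} this is an instance, with horizon $r$, of the case $c_1=0$ proved in Section \ref{sec:early}.

The function $\Psi$ solves $\partial_r\Psi=\frac{\sigma^2}2\partial_x^2\Psi+\beta\Psi(1-\Psi)+(1-\Psi)\Phi$; see \cite[Section 2.3]{BM21}. Since $g(r)=e^{\theta(\sm(r)-vr)}$,
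\[
\partial_r\mathcal U=\tfrac{\sigma^2}2\partial_x^2\mathcal U-a(r)\partial_x\mathcal U+g(r)\mathcal R(r,x),
\]
where
\[
a(r)=v-\sm'(r),\qquad\mathcal R(r,x)=e^{\theta x}\big[(1-\Psi)\Phi-\beta\Psi^2\big](r,\sm(r)+x).
\]
For $r\le\ell$ and $x\ge0$ we have $0\le a(r)\lesssim(r+1)^{-1}$ and $|\mathcal R|\lesssim e^{-cx}$. For fixed $r>0$, $\Psi$ has Gaussian decay in $x$, and so do its derivatives by parabolic regularity. Integrating by parts,
\begin{equation}\label{eq:M1}
\mathcal M_1'=gE+a\mathcal M_0,\qquad E(r)=\tfrac{\sigma^2}2\Psi(r,\sm(r))+\int_0^\infty x\mathcal R(r,x)\dif x .
\end{equation}
Also $\mathcal M_n(0)=0$, since $\varphi$ vanishes on $(-\infty,0]$. The function $E$ is bounded, and by dominated convergence $E(r)\to E_*$ as $r,t\to\infty$ with $r\le\ell$.

Splitting $\mathcal M_0$ at $x=(r+1)^{1/8}$ and using the first claim gives
\[
a\mathcal M_0\lesssim(r+1)^{-5/8}g+(r+1)^{-9/8}\mathcal M_1 .
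\]
By Gronwall's inequality, $\mathcal M_1(r)\lesssim\int_0^rg$. Hence $\int_0^\ell a\mathcal M_0\lesssim r_0+r_0^{-1/8}G$ for every $r_0\ge1$. Since $G\to\infty$, integrating \eqref{eq:M1} gives the stated formula for $\mathcal M_1(\ell)$.

Finally, $\mathcal M_0,\mathcal M_1\lesssim G$ on $[0,\ell]$, and for $n=2,3$,
\[
\mathcal M_n'\lesssim\mathcal M_{n-2}+(r+1)^{-1}\mathcal M_{n-1}+g .
\]
This gives first $\mathcal M_2(r)\lesssim rG$ and then $\mathcal M_3(r)\lesssim rG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(ii) for $c_1>0$]
We may assume that $G^{-1}\int_0^\ell g\to\vartheta_R$. By Lemma \ref{lem:middle}, $\vartheta_R\to1$ as $R\to\infty$. We apply Proposition \ref{prop:lln} with $\mu_t=\delta_{t-\ell}$, $f_t(s,x)=\Psi(\ell,m-x)$, $\rho=\theta_\infty$ and
\[
\Omega_t^{R'}=\{s=t-\ell,\ \ell^{1/8}\le\hat z\le R'\sqrt\ell\}.
\]
Since $e^{\theta h_1}\asymp G\lesssim\ell$, \eqref{eq:j} gives $\hat y=\hat z+O(\log\ell)$, and
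\[
f_tD=(1+o(1))\frac{e^{-\theta h_1}}{\sqrt{2\pi}\,\sigma^3}\,\hat y\,e^{-y^2/2\sigma^2s}\,\mathcal U(\ell,\hat z).
\]
On $\Omega_t^{R'}$ we have $\hat y\sim\hat z$ and $y=o(\sqrt t)$, so condition (a) holds.

Consider $\int(1+|\hat y|)\,\mathcal U(\ell,\hat z)\dif\hat z$ over $\hat y\ge-K$. By Lemma \ref{lem:moments}, the range $\hat z\le\ell^{1/8}$ contributes $O(g(\ell)\sqrt\ell)$. This is $o(G)$, because $G\ge\ell g(\ell)$. The range $\hat z\ge R'\sqrt\ell$ contributes $\lesssim\mathcal M_3(\ell)/(R'^2\ell)\lesssim G/R'^2$. The same bounds hold for the corresponding parts of $\mathcal M_1(\ell)$. So conditions (b) and (c) hold, and
\[
\sum_{u\in N_{t-\ell}^1}\Psi(\ell,m-X_u(t-\ell))\longrightarrow\frac{c_1\vartheta_RE_*}{\sqrt{2\pi}\,\sigma_\infty^3}\cdot2Z=\vartheta_R\,\frac{c_1\alpha Z}{\sqrt{2\pi}\,\sigma_\infty}\,\gamma^{\beta_\infty}\quad\text{in probability}.
\]
The terms with $\hat z\ge\ell^{1/8}$ are uniformly small, and the sum of the others tends to $0$ in probability. So the product in \eqref{eq:two} is asymptotic to the exponential of minus this sum. Letting $R\to\infty$,
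\[
\E e^{-\langle\mathcal E_t,\varphi\rangle}\to\E\exp\Big(-\frac{c_1\alpha Z}{\sqrt{2\pi}\,\sigma_\infty}\gamma^{\beta_\infty}-c_2\gamma\bar Z\Big).
\]
Integrating out $S$ shows that this is the Laplace functional of the stated limit.
\end{proof}

\section{Proofs of Theorem \ref{thm:tight} and Corollary \ref{cor:median}}\label{sec:tight}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
For bounded $t$, $M_t$ is tight and $m^\circ$ is bounded. Any other sequence of horizons and parameters has a subsequence covered by Theorem \ref{thm:anom} or Theorem \ref{thm:normal}. So it suffices to check that the centerings of these theorems equal $m^\circ+O(1)$.

If $q_\infty>0$, this holds because $Q\asymp1$. If $q_\infty\le0$, then $\nu_\infty\ge3/2$ and $G\asymp1$. In regime (N) the claim follows from $Q\sim q$. In regime (T), $m$ and the relevant expressions in $m^\circ$ all equal $\sqrt2t-\frac1{2\sqrt2}\log t+O(1)$. When $q<0$, we use here $\sqrt2<\lambda<\theta$ and $v^*-\sqrt2=(\lambda-\sqrt2)^2/2\lambda$. In regime (A) with $q<0$, the claim is \eqref{eq:Asize}.

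There remains (A) with $0\le q\lesssim t^{-1/2}$. Up to $O(1)$, the two entries of the maximum in $m^\circ$ are then $vt-\frac1{2\theta}\log t$ and $\sqrt2t-\frac1{2\sqrt2}\log t$. Their difference is $\Delta t+O(\eps\log t)$, which has the sign of $\Delta$ because $|\Delta|\asymp\eps^2$. If $\Delta>0$, then $|\theta-\lambda|\lesssim t^{-1/2}$, and \eqref{eq:Asize} shows that $m$ is the first entry up to $O(1)$. If $\Delta<0$, then $|\lambda-\sqrt2|\lesssim t^{-1/2}$, and $m$ is the second entry up to $O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:median}]
In Theorems \ref{thm:anom} and \ref{thm:normal}, the maximum of the limit has a continuous and strictly increasing distribution function. So the median of $M_t$ minus the centering converges to the median of that maximum. Outside $\BB_{I,II}$ the limit process is the same along all subsequences, which proves the first statement.

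At a point of $\BB_{I,II}$, keep $\theta$ fixed and take $\Delta=t^{-1/2}$ or $\Delta=-t^{-1/2}$. These choices give $(c_1,c_2)=(1,0)$ and $(0,1)$. In the first case the limiting maximum has tail $1-\E\exp(-C'Ze^{-\theta x})$, which is not $O(e^{-\theta x})$ since $\E Z=\infty$. In the second case the tail is $O(e^{-\theta x})$ by Lemma \ref{lem:wave}. So the two limits are not translates of each other.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:level}}\label{app}

Put $y=\sm(s)-x$, $\rho_s=x/s$ and $\bar v=\sm(s)/s$. For fixed $K,L\ge1$, consider on $[L,s]$ the barrier
\[
b(a)=\bar va-K-\frac4\rho\log\frac{(a-L+K)(s-a+K)}{K(s-L+K)} .
\]
It satisfies $\|b\|\lesssim K^{-1/2}$. Let $N$ count the particles that stay below $b$ during $[L,s]$ and end in $[x,x+\eta]$. By \eqref{eq:cond},
\begin{equation}\label{eq:appmean}
\mathsf E[N/\mathsf D\mid\mathcal F_L]=e^{O(K^{-1/2})}\big(\mathsf Y_{L,-K}+o(1)\big)\int_0^\eta e^{-\rho a}\dif a .
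\end{equation}

Let $n(a,d)$ be the mean number of counted descendants of a particle at time $a$ and position $x_0=\bar va-d$, where $d\ge1$. They stay below the line of slope $\bar v$ through the origin. So Lemma \ref{lem:bridge} and the bound $p_T(\xi)\le(2\pi T)^{-1/2}e^{-\rho_s\xi+\rho_s^2T/2}$ give
\[
n(a,d)\lesssim\frac{d\,y}{(s-a+1)^{3/2}}\,e^{-\rho_s(x-x_0)+(1+\rho_s^2/2)(s-a)} .
\]
For $s-a\le1$ this follows directly from the exponential Markov inequality. Since $\mathsf D=(2\pi)^{-1/2}ys^{-3/2}e^{-\rho_sx+(1+\rho_s^2/2)s}$,
\[
\frac{n(a,d)}{\mathsf D}\lesssim d\,e^{-\rho_sd}\Big(\frac{s+1}{s-a+1}\Big)^{3/2}e^{(\rho_s\bar v-\rho_s^2/2-1)a}.
\]
Now
\[
\rho_s\bar v-\frac{\rho_s^2}2-1\le\frac{\bar v^2}2-1=-\frac{3\log(s+1)}{2s}+O\Big(\frac{\log^2s}{s^2}\Big),
\]
and $\frac{s+1}{s-a+1}\le(s+1)^{a/s}$ by concavity. Therefore $n(a,d)\lesssim\mathsf De^{-\rho d/2}$. The many-to-two formula, applied to the independent subtrees rooted at time $L$, yields
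\[
\frac{\operatorname{Var}(N\mid\mathcal F_L)}{\mathsf E[N\mid\mathcal F_L]}\le1+2\int_L^s\sup_{d\ge\bar va-b(a)}n(a,d)\dif a\le1+C\,\mathsf D\,Ke^{-\rho K/2}.
\]
Also $\mathsf D\gtrsim y\to\infty$, because $0\le x\le\sm(s)$. The lemma follows from Chebyshev's inequality, \eqref{eq:appmean} and \eqref{eq:YLK}, on letting $s$, then $L$, then $K$ tend to infinity. \qed

\end{document}
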